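\documentclass[11pt,letterpaper,oneside,onecolumn]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{P_{out}}

\begin{document}

\title{A Short Proof of the Diversity Order of Relay Selection with Imperfect Channel Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider selection among $N$ decode-and-forward relays in Nakagami-$m$ fading, when the correlation $\rho$ between the true and the estimated channel gains behaves as $1-\rho\sim b\bar\gamma^{-a}$ at high average signal-to-noise ratio (SNR) $\bar\gamma$. Michalopoulos, Chatzidiamantis, Schober, and Karagiannidis obtained the diversity order $m[1+(N-1)\min\{a,1\}]$ from an exact series for the outage probability. We prove their theorem with two elementary bounds, which hold at every SNR and for every real $m>0$, and which agree up to a constant factor.

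In brief, the upper bound uses the fact that the largest estimate is at least the average of the estimates. The lower bound uses the fact that, with probability $(1-\rho)^{mN}$, the estimates carry no further information on the channels.
\end{abstract}

\section{Introduction}

Relay selection provides spatial diversity while occupying the bandwidth of a single relay \cite{beres}. The selection, however, is made on channel estimates, and these are noisy and delayed. How much diversity survives depends on the quality of this channel state information (CSI).

For a fixed correlation $\rho<1$ between a channel gain and its estimate, the diversity order falls to that of a single relay, both in Rayleigh fading \cite{vicario} and in Nakagami-$m$ fading \cite{icc}. Related losses have been found in two-way relaying \cite{cui} and, recently, in fluid antenna port selection \cite{adam}. Michalopoulos \emph{et al.} \cite{source} (see also \cite{globecom}) allowed $\rho$ to improve with the signal-to-noise ratio (SNR). They showed that the diversity order grows linearly in the decay exponent $a$ of $1-\rho$, and saturates at $a=1$. This is the main theorem of \cite{source}, and the subject of the present paper.\footnote{All references to sections and figures of \cite{source}, and all comments on it, concern the arXiv version.}

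The proof in \cite{source} is the only one known to us. It takes $m$ to be an integer and writes the outage probability as an infinite series of alternating multinomial sums. It then determines the order to which these sums cancel, and extracts the dominant terms separately for $a<1$, $a>1$, and $a\approx1$. The exact outage probability is in fact not needed. Our contributions are the following.

\begin{itemize}
\item We bound the outage probability from above and from below, in a few lines each, starting from the joint density of a channel gain and its estimate. No order-statistic density, cancellation, or interchange of a limit and a series is involved.

\item The bounds give the theorem of \cite{source} for all $a\ge0$ and all real $m>0$. They also determine the outage probability up to a constant factor, uniformly in $\rho$.

\item We settle two further estimation models that appear in \cite{source} but are not treated in its proof. The formula remains true for the exact additive-noise model. It has to be modified for the Gaussian predictor model when $m>1$ and $a>0$.
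\end{itemize}

The individual tools are standard. The Poisson mixture used below is the classical representation of the noncentral chi-square distribution, applied to Kibble's bivariate Gamma law \cite{kibble}. Bounding the best branch by the average branch is a familiar step in antenna selection with perfect CSI \cite{ghrayeb}. Reading diversity from a Laplace transform is also common practice \cite{wang}, including with outdated CSI \cite{cui}. What we add is their combination into matching bounds.

An example is discussed in Section \ref{EX}, and the two further models are analyzed in the appendices. Neither is needed for the theorem, which is deduced in Section \ref{DIV} from the bounds of Section \ref{OA}. The bounds rest on the CSI model of Section \ref{CSI} and on the system model of Section \ref{SM}, with which we begin.

\section{\label{SM}System Model}

We adopt the setting of \cite{source}. A source communicates with a destination through one of $N\ge1$ decode-and-forward relays, and there is no direct link.

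\subsubsection*{Channel Model}

Let $\mathcal G(k)$ denote the Gamma distribution with shape $k>0$ and unit scale, and let $F_k$ be its cumulative distribution function. We use two facts about it. First, a random variable (RV) $G\sim\mathcal G(k)$ satisfies
\begin{equation}
\E\left[e^{-sG}\right]=(1+s)^{-k},\qquad s\ge0. \label{lap}
\end{equation}
Second, since $F_k(u)=\int_0^u t^{k-1}e^{-t}dt/\Gamma(k)$, we have
\begin{equation}
\frac{e^{-u}u^k}{\Gamma(k+1)}\le F_k(u)\le\frac{u^k}{\Gamma(k+1)},\qquad u\ge0. \label{cdf}
\end{equation}

The $2N$ links undergo independent Nakagami-$m$ fading with a common average SNR $\bar\gamma$. We multiply each instantaneous SNR by $m/\bar\gamma$ and call the result the gain of the link, so that every gain is $\mathcal G(m)$ distributed. A link fails if its SNR does not exceed a fixed threshold $T>0$. The corresponding threshold on the gain and the failure probability are
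\begin{equation}
\epsilon=\frac{mT}{\bar\gamma},\qquad p=F_m(\epsilon).
\end{equation}

\subsubsection*{Relay Selection Process}

The decoding set $\mathcal S\subseteq\{1,\dots,N\}$ consists of the relays whose link from the source does not fail. Thus each relay is absent from $\mathcal S$ with probability $p$, independently of the others. Let $X_i$ be the gain from relay $i$ to the destination, and let $Y_i$ be its estimate. The pairs $(X_i,Y_i)$ are independent and identically distributed (i.i.d.), and are independent of $\mathcal S$. The destination activates relay $\kappa=\arg\max_{i\in\mathcal S}Y_i$, and the outage probability is
\begin{equation}
\Po=p^N+\Pr\{\mathcal S\ne\emptyset,\ X_\kappa\le\epsilon\}. \label{pout}
\end{equation}
A common rescaling of the estimates leaves $\kappa$ unchanged, so they may be normalized freely.

\section{\label{CSI}Imperfect CSI Model}

Let $\rho\in[0,1)$ be the correlation coefficient of $X_i$ and $Y_i$, and put $\delta=1-\rho$. As in \cite{source}, we assume that
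\begin{equation}
\delta=b\bar\gamma^{-a}+o(\bar\gamma^{-a}),\qquad \bar\gamma\to\infty, \label{rate}
\end{equation}
with $a\ge0$ and $b>0$, and that each pair has the bivariate Gamma probability density function (pdf)
\begin{equation}
f(x,y)=\sum_{j=0}^\infty\frac{\rho^j\,(xy)^{m+j-1}\,e^{-(x+y)/\delta}}{j!\,\Gamma(m)\,\Gamma(m+j)\,\delta^{m+2j}},\qquad x,y>0. \label{kib}
\end{equation}
After normalization, this is the law used in \cite{source} for all estimation techniques in Rayleigh fading (Section IV), and for outdated and noisy CSI in Nakagami-$m$ fading (Sections V-A and V-C). It is the law on which the proof in \cite[Appendix C]{source} is based.

Since $\delta+\rho=1$, the $j$th term of (\ref{kib}) factors as
\begin{equation}
\frac{y^{m-1}e^{-y}}{\Gamma(m)}\;\cdot\;\frac{e^{-\rho y/\delta}(\rho y/\delta)^j}{j!}\;\cdot\;\frac{x^{m+j-1}e^{-x/\delta}}{\delta^{m+j}\,\Gamma(m+j)}. \label{fac}
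\end{equation}
Each pair can therefore be generated, independently of the others, in three steps:
\begin{equation}
Y_i\sim\mathcal G(m),\qquad J_i\mid Y_i\sim\mathrm{Poisson}(\rho Y_i/\delta),\qquad (X_i/\delta)\mid (Y_i,J_i)\sim\mathcal G(m+J_i). \label{mix}
\end{equation}

\section{\label{OA}Outage Analysis in Nakagami-$m$ Fading}

Set $\theta=\epsilon+\delta$. The following two bounds hold at every SNR.

\subsection{Upper Bound}

\begin{lemma}
\label{up}The outage probability satisfies
\begin{equation}
\Po\le p^N+e\left(\frac{\epsilon}{\theta}\right)^m\left[p+(N\theta)^m\right]^N. \label{ub}
\end{equation}
\end{lemma}

\begin{IEEEproof}
By (\ref{mix}), (\ref{lap}), and the Poisson generating function,
\begin{equation}
\E\left[e^{-X_i/\epsilon}\mid Y_i\right]=\E\left[(\epsilon/\theta)^{m+J_i}\mid Y_i\right]=(\epsilon/\theta)^m\,e^{-\rho Y_i/\theta}. \label{cl}
\end{equation}
Condition on $\mathcal S\neq\emptyset$ and on all the estimates, which fixes $\kappa$. The indicator of $\{X_\kappa\le\epsilon\}$ is at most $e^{1-X_\kappa/\epsilon}$, and $Y_\kappa\ge\frac1N\sum_{i\in\mathcal S}Y_i$. Hence
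\begin{equation}
\Pr\{X_\kappa\le\epsilon\mid\mathcal S,Y_1,\dots,Y_N\}\le e\,(\epsilon/\theta)^m\prod_{i\in\mathcal S}e^{-\rho Y_i/(N\theta)}.
\end{equation}
Assign the factor $1$ to each $i\notin\mathcal S$. The product then has $N$ i.i.d.\ factors, and by (\ref{lap}) each has mean
\begin{equation}
p+(1-p)\left(\frac{N\theta}{N\theta+\rho}\right)^m\le p+(N\theta)^m,
\end{equation}
because $N\theta+\rho\ge\delta+\rho=1$. Taking expectations bounds the second term of (\ref{pout}) by the second term of (\ref{ub}).
\end{IEEEproof}

\subsection{Lower Bound}

\begin{lemma}
\label{low}The outage probability satisfies
\begin{equation}
\Po\ge\max\left\{p^N,\ \delta^{mN}F_m(\epsilon/\delta)\right\}. \label{lb}
\end{equation}
\end{lemma}

\begin{IEEEproof}
The first bound is immediate from (\ref{pout}). For the second, (\ref{mix}) and (\ref{lap}) give
\begin{equation}
\Pr\{J_i=0\}=\E\left[e^{-\rho Y_i/\delta}\right]=(1+\rho/\delta)^{-m}=\delta^m,
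\end{equation}
so the event $\{J_1=\dots=J_N=0\}$ has probability $\delta^{mN}$. On this event every $X_i/\delta$ is $\mathcal G(m)$ distributed, whatever $\mathcal S$ and the estimates are. The selected link, if there is one, therefore fails with conditional probability $F_m(\epsilon/\delta)$. If there is none, outage is certain.
\end{IEEEproof}

\section{\label{DIV}Diversity Analysis}

\subsection{High-SNR Analysis}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on $m$ and $N$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Let $\epsilon\le1$, so that $p\asymp\epsilon^m$ by (\ref{cdf}).

Since $\epsilon\le\theta$, both terms in (\ref{ub}) are $\lesssim\epsilon^m\theta^{m(N-1)}$. The lower bound (\ref{lb}) has the same order. If $\delta\le\epsilon$, then $\theta\asymp\epsilon$ and its first entry is $\asymp\epsilon^{mN}$. If $\epsilon<\delta$, then $\theta\asymp\delta$ and its second entry is $\asymp\epsilon^m\delta^{m(N-1)}$ by (\ref{cdf}). Consequently,
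\begin{equation}
\Po\asymp\epsilon^m(\epsilon+\delta)^{m(N-1)}\qquad\text{for all }\epsilon,\delta\in(0,1]. \label{main}
\end{equation}

\subsection{Diversity Order}

The diversity order is defined as $G_d=-\lim_{\bar\gamma\to\infty}\log\Po/\log\bar\gamma$. We now obtain \cite[Theorem 1]{source}.

\begin{theorem}
\label{thm}Under (\ref{rate}) and (\ref{kib}), for every real $m>0$ and every $N\ge1$,
\begin{equation}
G_d=\begin{cases}m[a(N-1)+1], & 0\le a<1,\\ mN, & a\ge1.\end{cases} \label{gd}
\end{equation}
Moreover, $\bar\gamma^{G_d}\Po$ stays between two positive constants as $\bar\gamma\to\infty$.
\end{theorem}

\begin{IEEEproof}
We have $\epsilon=mT/\bar\gamma$, and by (\ref{rate}) the product $(\epsilon+\delta)\bar\gamma^{\min\{a,1\}}$ tends to a finite positive limit. Substituting in (\ref{main}) gives the exponent $m+m(N-1)\min\{a,1\}$.
\end{IEEEproof}

\subsection{On the Scope of the Result}

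The values of $a$ for outdated CSI, pilot averaging, and finite and infinite impulse response (FIR and IIR) prediction are listed in \cite[Table I]{source}. Two of these scenarios call for a comment.

\subsubsection{Noisy CSI in Static Channels}

In Nakagami-$m$ fading, \cite[Section V-C]{source} adopts (\ref{kib}) as a high-SNR approximation to the law of a channel and its noisy observation. Appendix \ref{ApN} shows that (\ref{gd}) also holds without this approximation.

\subsubsection{Gaussian Channel Prediction}

For long predictors and $m>1$, \cite[Section V-B]{source} takes the estimate to be complex Gaussian and replaces (\ref{kib}) by a different pdf. The proof in \cite{source} does not treat this pdf, although its Fig.~7 applies (\ref{gd}) to all scenarios. Appendix \ref{ApG} shows that the diversity order for this pdf is $m+(N-1)\min\{a,1\}$. This agrees with (\ref{gd}) for FIR prediction, where $a=0$. It is strictly smaller when $a>0$ and $N>1$, so (\ref{gd}) does not extend to that case.

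\section{\label{EX}Example and Discussion}

As a check, take $m=1$ and $N=2$. When both relays decode, $Y_\kappa$ has pdf $2e^{-y}-2e^{-2y}$. Averaging (\ref{cl}) over this pdf, with $s=1/\epsilon$, shows that $X_\kappa$ has Laplace transform $2/(1+s)-1/[1+(1+\delta)s/2]$. Inverting it and adding the cases $|\mathcal S|=0$ and $|\mathcal S|=1$ yields
\begin{equation}
\Po=p^2+2p^2(1-p)+(1-p)^2\left[1-2e^{-\epsilon}+e^{-2\epsilon/(1+\delta)}\right].
\end{equation}
As $\epsilon,\delta\to0$, this is asymptotic to $2\epsilon\delta+4\epsilon^2$, in agreement with (\ref{main}). The first term comes from wrong selections, and the second is present even with perfect CSI.

Our bounds do not identify the power gain, which is not part of Theorem \ref{thm}. We note, however, that an outage occurs whenever every relay has a failed link, so that $\Po\ge(2p-p^2)^N\sim2^Np^N$. The high-SNR approximations in \cite[Appendix C]{source} amount to $p^N$ for $a>1$ and to $(N+1)p^N$ for $a\approx1$. Their exponents are correct, but for $N\ge2$ their coefficients are too small.

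\section{Conclusions}

We derived the diversity order of relay selection with imperfect CSI from one Chernoff bound and one explicit outage event. The resulting estimate (\ref{main}) also explains the formula. The selected link must fall below the threshold $\epsilon$, whereas each of the other $N-1$ links need only fall to the order of $\epsilon+\delta$. Full diversity is therefore retained when the estimation error $\delta$ decays at least as fast as $\epsilon$.

\appendices

\section{\label{ApN}Exact Additive-Noise Model}

Let $X_i=|h_i|^2\sim\mathcal G(m)$ and $Y_i=|h_i+\sqrt\nu\,n_i|^2$, where the $n_i$ are i.i.d.\ circularly symmetric complex Gaussian RVs of unit variance, independent of all channels. For the pilot averaging scheme of \cite{source}, the normalized noise variance is $\nu=b\bar\gamma^{-a}$, with $a$ and $b$ as in the ``Noisy CSI'' row of \cite[Table I]{source}. The following analogue of (\ref{main}) therefore gives (\ref{gd}).

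\begin{proposition}
In this model, $\Po\asymp\epsilon^m(\epsilon+\nu)^{m(N-1)}$ for all $\epsilon,\nu\in(0,1]$.
\end{proposition}

\begin{IEEEproof}
Let $M=\max_i|n_i|$. If relay $k$ is selected and $X_k\le\epsilon$, the triangle inequality gives $|h_i|\le\sqrt\epsilon+2\sqrt\nu M$ for all $i\in\mathcal S$. Hence each relay $i\ne k$ either is absent from $\mathcal S$ or has $X_i\le2\epsilon+8\nu M^2$. Conditioning on the noise and summing over $k$, we obtain
\begin{equation}
\Po\le p^N+Np\,\E\left[\left(p+F_m(2\epsilon+8\nu M^2)\right)^{N-1}\right]\lesssim\epsilon^m(\epsilon+\nu)^{m(N-1)},
\end{equation}
by (\ref{cdf}) and because all moments of $M$ are finite.

If $\nu\le\epsilon$, the bound $\Po\ge p^N$ matches this. If $\epsilon<\nu$, consider the event that $1\in\mathcal S$, $X_1\le\epsilon$, and $|n_1|>3$, while $X_i\le\nu$ and $|n_i|\le1$ for all $i>1$. On this event $Y_1>4\nu\ge Y_i$ for all $i>1$, so relay $1$ is selected and its link fails. The probability of the event is
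\begin{equation}
(1-p)\,p\,e^{-9}\left[(1-e^{-1})F_m(\nu)\right]^{N-1}\asymp\epsilon^m\nu^{m(N-1)},
\end{equation}
which completes the proof.
\end{IEEEproof}

\section{\label{ApG}Gaussian Predictor Model}

For $m>1$, the pdf that \cite[Section V-B]{source} takes from \cite{reig} reads, after normalization,
\begin{equation}
f(x,y)=\sum_{j=0}^\infty e^{-y}\cdot\frac{e^{-\rho y/\delta}(\rho y/\delta)^j}{j!}\cdot\frac{x^{m+j-1}e^{-x/\delta}}{\delta^{j+1}\,\Gamma(m+j)}\,{}_1F_1\!\left(m-1;m+j;\frac{\rho x}{\delta}\right), \label{reig}
\end{equation}
where ${}_1F_1$ is the confluent hypergeometric function and $\delta=1-\rho$ obeys (\ref{rate}).

\begin{proposition}
Under (\ref{reig}), $\Po\asymp\epsilon^m(\epsilon+\delta)^{N-1}$ for all $\epsilon,\delta\in(0,1]$. Hence $G_d=m+(N-1)\min\{a,1\}$.
\end{proposition}

\begin{IEEEproof}
Euler's integral states that, for $v>u>0$,
\begin{equation}
{}_1F_1(u;v;w)=\frac{\Gamma(v)}{\Gamma(u)\Gamma(v-u)}\int_0^1e^{wt}\,t^{u-1}(1-t)^{v-u-1}dt.
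\end{equation}
With $z=xt$, it turns the part of the $j$th term of (\ref{reig}) that depends on $x$ into the convolution
\begin{equation}
\int_0^x\frac{z^{m-2}e^{-z}}{\Gamma(m-1)}\cdot\frac{(x-z)^je^{-(x-z)/\delta}}{j!\,\delta^{j+1}}\,dz.
\end{equation}
Comparing with (\ref{fac}), we may write $X_i=X_i'+Z_i$, where $(X_i',Y_i)$ follows (\ref{mix}) with shape $1$ in place of $m$, and $Z_i\sim\mathcal G(m-1)$ is independent of everything else.

Let $Q(u)=\Pr\{\mathcal S\ne\emptyset,\ X'_\kappa\le u\}$. The $Z_i$ do not affect the selection, so
\begin{equation}
F_{m-1}(\epsilon/2)\,Q(\epsilon/2)\le\Po-p^N\le F_{m-1}(\epsilon)\,Q(\epsilon). \label{sand}
\end{equation}
The proof of Lemma \ref{up} does not use the value of $p$. Applied with shape $1$, it gives
\begin{equation}
Q(\epsilon)\le e\,(\epsilon/\theta)(p+N\theta)^N\lesssim\epsilon\,\theta^{N-1},
\end{equation}
because $p\lesssim\epsilon^m\le\theta$. For the reverse bound, consider the event that all $X_i'\le\epsilon/2$ and, as in Lemma \ref{low}, the event that all $J_i=0$. Both are independent of $\mathcal S$, whence
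\begin{equation}
Q(\epsilon/2)\ge(1-p^N)\max\left\{F_1(\epsilon/2)^N,\ \delta^NF_1\big(\epsilon/(2\delta)\big)\right\}\gtrsim\epsilon\,\theta^{N-1}.
\end{equation}
The last step uses the first entry if $\delta\le\epsilon$ and the second entry otherwise. Finally, $F_{m-1}(\epsilon/2)\asymp F_{m-1}(\epsilon)\asymp\epsilon^{m-1}$ and $p^N\lesssim\epsilon^m\theta^{N-1}$, so the claim follows from (\ref{sand}).
\end{IEEEproof}

The decomposition shows where the diversity is lost: the estimate says nothing about the component $Z_i$. In particular, the correlation coefficient of $X_i$ and $Y_i$ under (\ref{reig}) is $\rho/\sqrt m$ rather than $\rho$, and does not tend to one.

\end{document}
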